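\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Kd}{\operatorname{Kdim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\bx}{{\mathbf x}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\begin{document}

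\title{{\bf A converse to the Quillen--Suslin theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every noncommutative connected graded noetherian domain of finite Krull dimension over an algebraically closed field has infinitely many non-isomorphic stably free right ideals. The same holds for filtered domains. The ideals are kernels of unimodular rows of length two, which we obtain from a general position theorem for modules over noetherian rings and distinguish by a degree invariant. As a consequence, over any infinite field, commutative polynomial rings are the only connected graded noetherian domains of finite global dimension whose finitely generated projective modules are all free.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

Quillen \cite{Quillen} and Suslin \cite{Suslin} solved Serre's problem by proving that finitely generated projective modules over $k[x_1,\ldots,x_n]$ are free. Noncommutative algebra offers many analogs of the polynomial ring, among them Weyl algebras, enveloping algebras and Artin--Schelter regular algebras. Over a connected graded noetherian algebra of finite global dimension, and over its filtered deformations, finitely generated projective modules are stably free. Serre's problem for such a ring is therefore a question about the completability of unimodular rows.

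The answer is known to be negative in a number of cases. Non-free stably free right ideals were found by Webber \cite{Webber} over Weyl algebras, and by Ojanguren and Sridharan \cite{OS} over polynomial rings in two variables with coefficients in a noncommutative division ring. Stafford \cite{Stafford85} gave a single construction that covers these rings and the enveloping algebras of all finite dimensional non-abelian Lie algebras. It starts from an Ore extension $B[x;\sigma,\delta]$ and a unimodular row $(r,x+s)$, where $r,s \in B$ and $r$ is a nonzero non-unit. This method was later applied to crossed products \cite{IW} and to down-up algebras \cite{GS}. For certain algebras of small dimension, the projective ideals have even been classified \cite{BW,NS}.

All these results use a special presentation of the algebra, or geometry particular to it. They leave open the general question: does any noncommutative analog of the polynomial ring satisfy the Quillen--Suslin theorem? We show that, among noetherian graded domains, none does.

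Throughout, $k$ is an infinite field and modules are right modules. A graded $k$-algebra $A = \bigoplus_{j \geq 0} A_j$ is \emph{connected} if $A_0 = k$. A row $(b,m)$ with entries in a ring $A$ is \emph{unimodular} if $bA + mA = A$, and \emph{completable} if it is the first row of an element of $GL_2(A)$.

\begin{thmintro}[See Theorem \ref{thm:converse}]
\label{thmintro:converse}
Let $A$ be a connected graded right noetherian domain over $k$ of finite global dimension. The following conditions are equivalent.
\begin{itemize}
\item The algebra $A$ is a commutative polynomial ring.
\item Every finitely generated projective $A$-module is free.
\item Every unimodular row of length $2$ over $A$ is completable.
\end{itemize}
\end{thmintro}

The construction behind this theorem requires no homological hypothesis. By a \emph{filtered domain} we mean a $k$-algebra with a filtration by finite dimensional subspaces, of subexponential growth, whose associated graded ring is a domain (Definition \ref{defn:filtered}). Every connected graded right noetherian domain is an example. We prove that each non-central element of positive degree gives rise to rows that cannot be completed.

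\begin{thmintro}[See Theorem \ref{thm:rows} and Corollary \ref{cor:infinite}]
\label{thmintro:main}
Let $A$ be a noncommutative filtered domain that is right noetherian of finite right Krull dimension. Assume that $k$ is algebraically closed or that $\GK A > 1$.
\begin{itemize}
\item For every non-central $a \in A$ of positive degree there is an element $m \in A$ such that $(a-\lambda,m)$ is unimodular and not completable for all but finitely many $\lambda \in k$.
\item There are infinitely many isomorphism classes of right ideals $P \subset A$ with $P \oplus A \cong A^2$.
\end{itemize}
\end{thmintro}

Theorem \ref{thmintro:main} applies, for instance, to the noncommutative Sklyanin algebras of every dimension and to all noncommutative filtered quantizations of irreducible affine cones; see Section \ref{s:applications}.

The obstruction to completability is elementary. If $(b,m)$ is completable and $b \neq 0$, then $mv \in bA$ for some nonzero $v$ with $\deg v = \deg b$. The difficulty is to produce unimodular rows violating this condition in a ring for which no presentation is given. Equivalently, we need generators of the module $A/bA$ that are in general position. They are supplied by the next result.

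\begin{thmintro}[See Theorem \ref{thm:generators}]
\label{thmintro:generators}
Let $R$ be an algebra over an infinite field, and assume that $R$ is a right noetherian domain of finite right Krull dimension. Let $N = mR$ be a cyclic torsion module. There is a nonzero ideal $I \subset R$ such that every subset of $N$ that is open along lines and meets $m + NI$ contains a generator of $N$.
\end{thmintro}

Theorem \ref{thmintro:generators} belongs to the study of efficient generation over noetherian rings begun by Stafford \cite{Stafford81}, and the induction on Krull dimension in its proof is modeled on his. The related question of cyclicity of torsion modules over Weyl algebras is the subject of \cite{AMP}. Our rings are usually far from simple, and most of the work goes into controlling their prime ideals.

\begin{remintro}
Over a field that is not algebraically closed, the condition $\GK A > 1$ is needed in Theorem \ref{thmintro:main}: the polynomial ring ${\mathbb H}[t]$ over the real quaternions is a principal ideal domain. Some finiteness condition is needed as well, since projective modules over a free algebra are free \cite{Cohn}. We do not treat finite ground fields, and we do not know whether the finiteness of the Krull dimension can be omitted from Theorem \ref{thmintro:main}. It is automatic in Theorem \ref{thmintro:converse}.
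\end{remintro}

\section{Preliminaries}
\label{s:preliminaries}
This section fixes our conventions on filtered domains and introduces the invariant that will distinguish stably free ideals. It ends with a lemma from linear algebra. Our reference for noetherian rings is \cite{MR}. The phrase ``almost all'' means ``all but finitely many.''

\subsubsection*{Filtered domains}

\begin{defn}
\label{defn:filtered}
A \emph{filtered domain} is a $k$-algebra $A$ with an exhaustive algebra filtration $k \subset A_{\leq 0} \subset A_{\leq 1} \subset \cdots$ such that $\gr A$ is a domain, the numbers $h(j) = \dim_k A_{\leq j}$ are finite, and $h(j)^{1/j} \to 1$. For $j<0$ we set $A_{\leq j} = 0$ and $h(j)=0$.
\end{defn}

The growth condition is often a consequence of the following theorem of Stephenson and Zhang.

\begin{thm}[\cite{SZ}]
\label{thm:SZ}
If $B = \bigoplus_{j \geq 0} B_j$ is a right noetherian graded algebra with finite dimensional components, then $\limsup_j (\dim B_j)^{1/j} \leq 1$.
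\end{thm}

Let $A$ be a filtered domain, and write $\deg x$ for the least $j$ with $x \in A_{\leq j}$, where $\deg 0 = -\infty$. Then
\begin{equation}
\label{eq:degree}
\deg xy = \deg x + \deg y, \qquad \deg(x+y) \leq \max(\deg x,\deg y).
\end{equation}
If $x,y \in A_{\leq c}$ are nonzero and $xA \cap yA = 0$, then $h(j+c) \geq 2h(j)$ for all $j$, contrary to the growth condition. The same argument applies on the other side, so $A$ is a left and right Ore domain. We write $D$ for its division ring of fractions and $Z$ for the center of $D$. The rule $\deg(xy^{-1}) = \deg x - \deg y$ extends the degree to $D$, and \eqref{eq:degree} remains valid there.

\subsubsection*{Unimodular rows and the defect}
Suppose $(b,m)$ is a unimodular row over $A$ with $b \neq 0$, and set
\[
P(b,m) = \{ v \in A : mv \in bA \}.
\]
The second projection identifies the kernel of the split surjection $A^2 \to A$, $(u,v) \mapsto bu + mv$, with the right ideal $P(b,m)$. Hence $P(b,m) \oplus A \cong A^2$, and the row is completable if and only if $P(b,m) \cong A$. Since $A$ is an Ore domain, this is the same as saying that $P(b,m)$ is free. Left multiplication by $m$ induces an isomorphism
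\[
A/P(b,m) \cong A/bA.
\]
For a nonzero right ideal $P$, let $o(P)$ be the least degree of a nonzero element of $P$.

\begin{lem}
\label{lem:defect}
Let $b,b' \in A$ be nonzero, and let $P,P'$ be nonzero right ideals with $A/P \cong A/bA$ and $A/P' \cong A/b'A$. If $P \cong P'$, then
\[
o(P) - \deg b = o(P') - \deg b'.
\]
\end{lem}

\begin{proof}
For each $n \geq 1$ there is an integer $j_n \geq n$ with $h(j_n+n) \leq (1+1/n)h(j_n-n)$, since otherwise $h$ would grow exponentially. Thus $h(j_n+c)/h(j_n) \to 1$ for every fixed $c \in \Z$. For a right ideal $J$, put
\[
h_J(j) = \dim (J \cap A_{\leq j}), \qquad G_J(j) = \sum_{i \leq j} \big(h(i) - h_J(i)\big).
\]
Note that $h(i)-h_J(i)$ is the dimension of the image of $A_{\leq i}$ in $A/J$.

If $e = \deg b$, then $h_{bA}(i) = h(i-e)$, so $G_{bA}(j) = \sum_{j-e<i\leq j} h(i)$. An isomorphism $A/P \to A/bA$ and its inverse are induced by left multiplication by elements of $A$, say of degree at most $c$. Therefore $G_{bA}(j-c) \leq G_P(j) \leq G_{bA}(j+c)$, and
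\begin{equation}
\label{eq:index}
\lim_n G_P(j_n)/h(j_n) = \deg b.
\end{equation}
The analogous formula holds for $P'$ and $b'$.

Any isomorphism $P \to P'$ is left multiplication by some $\gamma \in D^{\times}$. By symmetry we may assume that $s = \deg \gamma \geq 0$. Then $o(P') = o(P)+s$ and $h_{P'}(i) = h_P(i-s)$, whence
\[
G_{P'}(j) - G_P(j) = \sum_{j-s < i \leq j} h_P(i).
\]
Since $h(i-o(P)) \leq h_P(i) \leq h(i)$, formula \eqref{eq:index} gives $\deg b' - \deg b = s$.
\end{proof}

\begin{defn}
The \emph{defect} of the unimodular row $(b,m)$ is the integer $o(P(b,m)) - \deg b$.
\end{defn}

By Lemma \ref{lem:defect}, the defect depends only on the isomorphism class of the module $P(b,m)$. Taking $P'=A$ and $b'=1$, we see that a completable row has defect $0$.

\subsubsection*{Pencils of linear maps}
Let $K$ be an infinite field. A subset $\U$ of a $K$-vector space $M$ is \emph{open along lines} if, for all $m \in \U$ and $x \in M$, we have $m + \lambda x \in \U$ for almost all $\lambda \in K$. The complement of a subspace is an example. The next lemma is a standard form of an argument of Flanders \cite{Flanders}; see also \cite{Amitsur,BS}.

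\begin{lem}
\label{lem:flanders}
Let $R$ be a $K$-algebra, $V \subset R$ a finite dimensional subspace, and $N$ an $R$-module.
\begin{enumerate}
\item The set of $m \in N$ for which $v \mapsto mv$ is injective on $V$ is open along lines.
\item Let $L \subset N$ be a subspace, and suppose $m$ maximizes $\dim mV$ within its coset modulo $L$. If $v \in V$ and $mv = 0$, then $Lv \subset mV$. In particular, $Lv$ is finite dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $v_1,\ldots,v_r \in V$ such that the $mv_i$ form a basis of $mV$. For $x \in N$, the vectors $(m+\lambda x)v_i$ are independent for $\lambda = 0$, hence for almost all $\lambda$. This gives (1). If $mv=0$ and $xv \notin mV$, the same holds after adjoining $xv$ to these vectors. As $(m+\lambda x)v = \lambda xv$, we get $\dim (m+\lambda x)V > r$ for almost all $\lambda$. This gives (2).
\end{proof}

\section{Generators of torsion modules}
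\label{s:generators}
Our aim here is to prove Theorem \ref{thmintro:generators}. In this section, $R$ is a right noetherian algebra over an infinite field $K$, and all modules are finitely generated. We use the basic properties of Krull dimension and critical modules from \cite[Chapter 6]{MR}. We first attach multiplicities to a module, and then show that the multiplicities of $M/mR$ can be lowered by moving $m$ along a suitable line.

\subsubsection*{Multiplicities}
Recall that a module is \emph{$\beta$-critical} if it has Krull dimension $\beta$ and all its proper quotients have smaller Krull dimension. Nonzero submodules of such a module are again $\beta$-critical. A nonzero module is \emph{prime} if all its nonzero submodules have the same annihilator, which is then a prime ideal. Every nonzero module contains a prime critical submodule. Consequently, every module has a finite filtration with prime critical factors.

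Call two prime critical modules equivalent if they have isomorphic nonzero submodules, and call an equivalence class a \emph{type}. A type $E$ has a well defined Krull dimension $\dim E$ and a well defined annihilator $\p(E)$.

Let $E$ be a type of dimension $\beta$, represented by $Y$. Then $Y$ is a simple object in the quotient of the category of modules by the Serre subcategory of modules of Krull dimension less than $\beta$. For a module $X$, let $\ell_E(X) \in \N \cup \{\infty\}$ be the multiplicity of this simple object in $X$. In other words, $\ell_E(X)$ is the supremum, over finite chains of subobjects of $X$, of the number of factors isomorphic to $Y$.

\begin{lem}
\label{lem:multiplicity}
The functions $\ell_E$ have the following properties.
\begin{enumerate}
\item Each $\ell_E$ is additive on short exact sequences.
\item If $\ell_E(X) > 0$, then $\Kd X \geq \dim E$ and the annihilator of $X$ is contained in $\p(E)$.
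\item If $X$ is prime critical of dimension at most $\beta$, then $\sum_{\dim E = \beta} \ell_E(X) \leq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
The first point follows from the Schreier refinement theorem. Since $Y$ has no nonzero submodule of dimension less than $\beta$, a morphism $X' \to Y$ in the quotient category is represented by a homomorphism from a submodule of $X'$ to $Y$. Hence, if $\ell_E(X)>0$, some nonzero submodule of $Y$ is a subquotient of $X$, which proves (2). If $X'$ is $\beta$-critical, a nonzero homomorphism of this kind is injective. Distinct types of dimension $\beta$ therefore give non-isomorphic simple objects. This proves (3), because the module $X$ in (3) is zero or simple in the quotient category.
\end{proof}

The following semicontinuity statement is proved with the block Toeplitz maps familiar from Kronecker's theory of matrix pencils.

\begin{lem}
\label{lem:pencil}
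Let $f,g: W \to X$ be homomorphisms, and assume $\ell_E(X) < \infty$. Then
\[
\ell_E(\coker(f+\lambda g)) \leq \ell_E(\coker f)
\]
for almost all $\lambda \in K$.
\end{lem}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_n \in K$ be distinct. Write $X[t]_{<n}$ for the module of polynomials of degree less than $n$ with coefficients in $X$, and put
\[
C = X[t]_{<n} \big/ (f+tg)\big(W[t]_{<n-1}\big).
\]
By Lagrange interpolation, evaluation at the $\lambda_i$ maps $C$ onto $\bigoplus_i \coker(f+\lambda_i g)$. On the other hand, let $C^i \subset C$ be the image of the polynomials divisible by $t^i$. Then $C^{n-1}$ is a quotient of $X$, and $C^i/C^{i+1}$ is a quotient of $\coker f$ for $0 \leq i \leq n-2$. Therefore
\[
\sum_{i=1}^n \ell_E(\coker(f+\lambda_i g)) \leq (n-1)\,\ell_E(\coker f) + \ell_E(X).
\]
If the asserted inequality fails at every $\lambda_i$, it follows that $n \leq \ell_E(X)$.
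\end{proof}

\subsubsection*{Small modules}
For a type $E$ and a module $C$, define
\[
\mu_E(C) = \ell_E\big(C/C\p(E)\big).
\]
If $C' \subset C$ is a submodule, then
\begin{equation}
\label{eq:mu}
\mu_E(C/C') \leq \mu_E(C) \leq \mu_E(C/C') + \ell_E(C').
\end{equation}
Fix a set $\Omega$ of prime ideals of $R$ such that every prime contained in a member of $\Omega$ belongs to $\Omega$. An \emph{$\Omega$-type} is a type $E$ with $\p(E) \in \Omega$.

\begin{defn}
Let $\beta \geq -1$ be an integer. A module $C$ is \emph{$\beta$-small} if $\mu_E(C) = 0$ for all $\Omega$-types $E$ of dimension greater than $\beta$. We write $\mu^{\beta}(C)$ for the sum of the $\mu_E(C)$ over all $\Omega$-types of dimension $\beta$.
\end{defn}

By \eqref{eq:mu}, quotients of $\beta$-small modules are $\beta$-small.

\begin{lem}
\label{lem:finite}
If $\beta \geq 0$ and $C$ is $\beta$-small, then $\mu^{\beta}(C) < \infty$.
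\end{lem}

\begin{proof}
Suppose not. As $C$ is noetherian, we may pass to a quotient and assume that $\mu^{\beta}(C/C') < \infty$ for every nonzero submodule $C'$. Choose a prime critical submodule $Y \subset C$, with annihilator $\q$.

Let $E$ range over the $\Omega$-types of dimension $\beta$. If $\q \not\subset \p(E)$, then $\ell_E(Y) = 0$, and so $\mu_E(C) = \mu_E(C/Y)$. These types make a finite contribution to $\mu^{\beta}(C)$. The types with $\q \subset \p(E)$ must therefore make an infinite contribution, and in particular $\q \in \Omega$. For these types $\mu_E(C) = \mu_E(C/C\q)$. Hence $\mu^{\beta}(C/C\q) = \infty$, which forces $C\q = 0$.

It follows that the type $E'$ of $Y$ is an $\Omega$-type with $\mu_{E'}(C) = \ell_{E'}(C) > 0$. Since $C$ is $\beta$-small, $\Kd Y \leq \beta$. Now \eqref{eq:mu} and Lemma \ref{lem:multiplicity}(3) give $\mu^{\beta}(C) \leq \mu^{\beta}(C/Y) + 1 < \infty$, a contradiction.
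\end{proof}

\subsubsection*{A general position statement}

\begin{prop}
\label{prop:bertini}
Let $d \geq 0$ be an integer, $M$ a module with $\Kd M \leq d$, and $I$ an ideal of $R$. Assume that, for every $\p \in \Omega$,
\begin{enumerate}
\item[(a)] $I \not\subset \p$, and
\item[(b)] the module $R/\p$ does not embed in $(M/M\p)^{d+1}$.
\end{enumerate}
If $\U \subset M$ is open along lines and $m \in \U$, then there is an element $y \in \U \cap (m+MI)$ such that $\mu_E(M/yR) = 0$ for all $\Omega$-types $E$.
\end{prop}

\begin{proof}
For $\bx \in M^n$ put $C(\bx) = M^n/\bx R$; this is zero if $n=0$. We prove the following statement for $-1 \leq \beta \leq d$ by descending induction.
\begin{quote}
$(S_\beta)$\ Suppose $0 \leq n \leq \beta+1$, $\bx \in M^n$, and $C(\bx)$ is $\beta$-small. For every $\U \subset M$ open along lines and every $m \in \U$, there is an element $y \in \U \cap (m+MI)$ such that $C(\bx,y)$ is $\beta$-small.
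\end{quote}
The proposition is $(S_{-1})$. Statement $(S_d)$ holds because every module of Krull dimension at most $d$ is $d$-small.

Assume $(S_\beta)$ for some $\beta \geq 0$. Let $n \leq \beta$, let $\bx \in M^n$ be such that $C(\bx)$ is $(\beta-1)$-small, and let $m \in \U$. By $(S_\beta)$ there is an element $y \in \U \cap (m+MI)$ with $C(\bx,y)$ $\beta$-small. Choose one for which $\mu^{\beta}(C(\bx,y))$, which is finite by Lemma \ref{lem:finite}, is minimal. It suffices to show that this minimum is zero. Suppose instead that $\mu_{E_0}(C(\bx,y)) > 0$ for an $\Omega$-type $E_0$ of dimension $\beta$.

We first rewrite the multiplicities. Let $E$ be an $\Omega$-type of dimension $\beta$. Put $\p = \p(E)$ and $\bar M = M/M\p$, and consider the right ideals
\[
J = \{ r \in R : \bar{\bx} r = 0 \}, \qquad J' = \{ r \in J : \bar y r = 0 \}.
\]
All of these depend on $E$. For any $z \in M$, projection to the first $n$ coordinates gives an exact sequence
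\[
0 \longrightarrow \bar M/\bar z J \longrightarrow C(\bx,z)/C(\bx,z)\p \longrightarrow C(\bx)/C(\bx)\p \longrightarrow 0.
\]
There is a similar sequence with $(\bx,y)$ and $J'$ in place of $\bx$ and $J$. Since $\mu_E(C(\bx)) = 0$, we obtain
\begin{equation}
\label{eq:rewrite}
\mu_E(C(\bx,z)) = \ell_E(\bar M/\bar z J), \qquad \mu_E(C(\bx,y,z)) \geq \ell_E(\bar M/\bar z J').
\end{equation}

Next, we choose a direction in which to move $y$. In this paragraph take $E = E_0$, and put $Q = \bar M/\bar y J$, so that $0<\ell_E(Q)<\infty$. Let $L$ be the set of $z \in M$ such that $\ell_E$ vanishes on the image of $\bar z J'$ in $Q$. By additivity, $L$ is a subspace of $M$. The module $R/J'$ embeds in $\bar M^{n+1}$ and $n \leq d$, so (b) shows that $J'$ strictly contains $\p$. By (a), the two-sided ideal $IJ'$ is not contained in $\p$. Lemma \ref{lem:multiplicity}(2) gives $\ell_E(Q/QIJ') = 0$, and hence $\ell_E(QIJ') > 0$. But $QIJ'$ is a finite sum of images of submodules $\bar z J'$ with $z \in MI$. Thus $MI \not\subset L$. We may now apply $(S_\beta)$ to the tuple $(\bx,y)$, the set $M \setminus L$, and an element of $MI \setminus L$. This yields an element
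\[
z \in MI \setminus L \quad \text{such that $C(\bx,y,z)$ is $\beta$-small.}
\]

Finally, we replace $y$ by $y + \lambda z$ with $\lambda \in K$. The module $C(\bx,y+\lambda z)$ is a quotient of $C(\bx,y,z)$, so it is $\beta$-small. Moreover, only the types $E$ with $\mu_E(C(\bx,y,z)) > 0$ can contribute to $\mu^{\beta}(C(\bx,y+\lambda z))$. By Lemma \ref{lem:finite} there are finitely many such $\Omega$-types of dimension $\beta$, and $E_0$ is one of them. Fix one, and put $X = \bar M/\bar z J'$. Then $\ell_E(X) < \infty$ by \eqref{eq:rewrite}. Let $f,g: J \to X$ be induced by $r \mapsto \bar y r$ and $r \mapsto \bar z r$. For $\lambda \neq 0$ we have
\[
(\bar y + \lambda \bar z)J \supset (\bar y + \lambda \bar z)J' = \bar z J',
\]
and therefore $\coker(f+\lambda g) = \bar M/(\bar y+\lambda \bar z)J$. By Lemma \ref{lem:pencil} and \eqref{eq:rewrite}, for almost all $\lambda$,
\[
\mu_E(C(\bx,y+\lambda z)) \leq \ell_E\big(\bar M/(\bar y J + \bar z J')\big) \leq \ell_E(\bar M/\bar y J) = \mu_E(C(\bx,y)).
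\]
The second inequality is strict for $E = E_0$, because $z \notin L$. Hence $\mu^{\beta}(C(\bx,y+\lambda z)) < \mu^{\beta}(C(\bx,y))$ for almost all $\lambda$. Also $y + \lambda z \in \U \cap (m+MI)$ for almost all $\lambda$. Since $K$ is infinite, this contradicts the choice of $y$.
\end{proof}

We apply the proposition twice. The first application produces the ideal needed for the second.

\begin{thm}
\label{thm:generators}
Assume that $R$ is a domain of finite right Krull dimension, and let $N = mR$ be a cyclic torsion module. There is a nonzero ideal $I \subset R$ with the following property: if $\U \subset N$ is open along lines and meets $m+NI$, then $\U$ contains a generator of $N$.
\end{thm}

\begin{proof}
Let $d = \Kd R$. Apply Proposition \ref{prop:bertini} with $\Omega = \{0\}$, with the unit ideal, and with $\U = M = N^{d+2}$. Condition (b) holds because $M$ is torsion. We obtain $y \in M$ such that $C = M/yR$ satisfies $\ell_E(C) = 0$ whenever $\p(E) = 0$. In a filtration of $C$ with prime critical factors, every factor thus has a nonzero annihilator. As $R$ is a domain, $CI = 0$ for some nonzero ideal $I$.

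Now let $\Omega$ be the set of primes not containing $I$, and let $\p \in \Omega$. For an $R/\p$-module $X$, let $\rho(X)$ be the length of the tensor product of $X$ with the Goldie quotient ring of $R/\p$. This function is additive. The image of $I$ in $R/\p$ contains a regular element, so $\rho(C/C\p) = 0$. Hence
\[
(d+2)\,\rho(N/N\p) \leq \rho(R/\p).
\]
Since $\rho(R/\p) > 0$, the module $R/\p$ cannot embed in $(N/N\p)^{d+1}$.

Proposition \ref{prop:bertini} therefore applies to $N$, $\Omega$ and $I$. It gives $m' \in \U \cap (m+NI)$ with $\mu_E(N/m'R) = 0$ for all $\Omega$-types $E$. Suppose $N/m'R$ has a simple quotient $S$. Then $S$ is prime critical, and its type $E$ satisfies $\mu_E(N/m'R) > 0$. So $E$ is not an $\Omega$-type, which means that $SI = 0$. Consequently $m$ and $m'$ have the same image in $S$, namely zero. This is impossible because $m$ generates $N$. Thus $N = m'R$.
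\end{proof}

\begin{rem}
The bound on $\rho(N/N\p)$ in this proof is also a case of the patch-continuity of normalized ranks, due to Stafford \cite{Stafford81} and, for one-sided noetherian rings, to Goodearl \cite{Goodearl}.
\end{rem}

\section{Unimodular rows over filtered domains}
\label{s:rows}
We now construct rows of large defect. We first work over a rational function field, where the module to be generated can be realized inside $D$, and then specialize. Until Corollary \ref{cor:infinite}, $A$ is a filtered domain that is right noetherian of finite right Krull dimension, with $\GK A > 1$. We fix a non-central element $a \in A$ of degree $e \geq 1$.

\subsubsection*{The generic module}
Let $T$ be a central indeterminate, and put $K = k(T)$ and $R = A \otimes_k K$. As a central localization of $A[T]$, the ring $R$ is a right noetherian domain of right Krull dimension at most $\Kd A + 1$ \cite[\S 6.5]{MR}. Since $e \geq 1$, the element $a$ is transcendental over $k$, and we write $F = k(a) \subset D$. The formula
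\[
z * \sum_i T^i w_i = \sum_i a^i z w_i \qquad (z,w_i \in D)
\]
makes $D$ a right $D[T]$-module. The action extends to $D \otimes_k K$, and in particular to $R$, with $K$ acting through left multiplication by $F$. Division with remainder shows that, for $z \neq 0$ and $w \in D[T]$,
\begin{equation}
\label{eq:root}
z * w = 0 \quad \Longleftrightarrow \quad w \in (T - z^{-1}az)D[T].
\end{equation}
Similarly, $w \mapsto 1 * w$ identifies $A[T]/(T-a)A[T]$ with $A$. After localizing, it identifies the cyclic torsion module
\[
N = R/(T-a)R
\]
with the left $F$-subspace $FA$ of $D$. For nonzero $c \in A$, we write $N_c = c * R = FcA$ for the submodule of $N$ generated by $c$.

Let $p \in Z[T]$ be the minimal polynomial of $a$ if $a$ is algebraic over $Z$, and let $p = 0$ otherwise. In both cases $pD[T]$ acts as zero on $D$. The next lemma is in the spirit of the theory of generalized polynomial identities \cite{Amitsur,Martindale}.

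\begin{lem}
\label{lem:finiterank}
Let $c \in A$ be nonzero and $w \in A[T]$. If $N_c * w$ is finite dimensional over $F$, then $w \in pD[T]$.
\end{lem}

\begin{proof}
The space $N_c$ is infinite dimensional over $F$. Otherwise, right multiplication would embed $A$ in a matrix algebra over $F \cong k(T)$, and we would have $\GK A \leq 1$.

The elements $w$ as in the statement form a two-sided ideal $\f$ of $A[T]$, which we may assume is nonzero. Write $\f D[T] = gD[T]$ with $g$ monic. For $x \in A$ we have $xg \in gD[T]$, and comparison of degrees in $T$ and of leading coefficients gives $xg = gx$. Thus $g \in Z[T]$. Clearing denominators on the right, we find a nonzero $s \in A$ with $gs \in \f$. This element acts on $N_c$ by the $F$-linear map $z \mapsto g(a)zs$, which cannot be injective. Hence $g(a) = 0$. So $a$ is algebraic over $Z$, the polynomial $p$ divides $g$, and $\f \subset pD[T]$.
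\end{proof}

We also need a lower bound for polynomials with two roots. The factorization in its proof is Wedderburn's \cite{Wedderburn}.

\begin{lem}
\label{lem:tworoots}
Let $x \in A$ satisfy $ax \neq xa$, and let $v \in A[T]$ be nonzero. If $1 * v = x * v = 0$, then some coefficient of $v$ has degree at least $2e$.
\end{lem}

\begin{proof}
By \eqref{eq:root}, $v = (T-a)v_1$ with $v_1 \in D[T]$. The element $z = x*(T-a) = ax-xa$ is nonzero and $z * v_1 = 0$. Using \eqref{eq:root} again, we get
\[
v = (T-a)(T-z^{-1}az)v_2, \qquad v_2 \in D[T].
\]
For $w \in D[T]$, let $\|w\|$ be the largest degree of a coefficient of $w$. Gauss's lemma $\|ww'\| = \|w\|+\|w'\|$ follows from \eqref{eq:degree} by considering the first coefficients at which the two maxima are attained. The leading coefficient of $v_2$ equals that of $v$, so it is a nonzero element of $A$, and $\|v_2\| \geq 0$. Both linear factors have $\|\cdot\| = e$. Hence $\|v\| \geq 2e$.
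\end{proof}

\subsubsection*{A generator in general position}
Put $V = A_{\leq 2e-1} \otimes_k K \subset R$. Every element of $V$ has a nonzero scalar multiple in $A[T]$.

\begin{prop}
\label{prop:generic}
There is a generator $m$ of $N$ such that $m * v \neq 0$ for all nonzero $v \in V$.
\end{prop}

\begin{proof}
Let $\U$ be the set of $m \in N$ for which $v \mapsto m*v$ is injective on $V$. It is open along lines by Lemma \ref{lem:flanders}(1).

Suppose first that $a$ is transcendental over $Z$, so that $p=0$. Let $I$ be the ideal given by Theorem \ref{thm:generators} for the generator $1$ of $N$. By Lemma \ref{lem:finiterank} the module $N$ is faithful. So the submodule $L = N*I$ is nonzero, and it contains $N_c$ for some nonzero $c \in A$. Choose $m \in 1+L$ with $\dim (m*V)$ maximal. If $v \in V \cap A[T]$ and $m*v = 0$, then $N_c * v$ is finite dimensional by Lemma \ref{lem:flanders}(2), and so $v = 0$ by Lemma \ref{lem:finiterank}. Thus $\U$ meets $1+L$, and Theorem \ref{thm:generators} shows that $\U$ contains a generator.

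Suppose now that $a$ is algebraic over $Z$. Choose $x \in A$ with $ax \neq xa$, and put $a' = x^{-1}ax$. Since $p(a') = 0$, we can write
\[
p = (T-a')q = q(T-a')
\]
in the commutative ring $Z[a'][T]$. By the two Ore conditions, there are nonzero $s,s' \in A$ such that
\[
f = (T-a')s \qquad \text{and} \qquad g = s'q
\]
lie in $A[T]$. The element $c = 1*f = (a-a')s$ of $A$ is nonzero, and $gf = ps's$ acts as zero on $D$. For any $r \in R$, the square of $frg$ therefore acts as zero, and
\[
\big(1*(1+frg)\big)*(1-frg) = 1.
\]
This shows that every element of $1+L$ generates $N$, where now $L$ is the subspace $N_c * g$.

Choose $m \in 1+L$ with $\dim(m*V)$ maximal, and let $v \in V \cap A[T]$ satisfy $m*v=0$. By Lemma \ref{lem:flanders}(2), the space $L*v = N_c*(gv)$ is finite dimensional. Lemma \ref{lem:finiterank} gives $gv \in pD[T]$, which has two consequences. First, $L*v = 0$, and hence $1*v = m*v = 0$. Second, $qv \in pD[T] = q(T-a')D[T]$. Cancelling $q$ and using \eqref{eq:root}, we get $x*v=0$. The coefficients of $v$ have degree less than $2e$, so Lemma \ref{lem:tworoots} forces $v=0$. Thus $m \in \U$.
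\end{proof}

\subsubsection*{Specialization}

\begin{thm}
\label{thm:rows}
There is an element $m \in A$ such that, for almost all $\lambda \in k$, the row $(a-\lambda,m)$ is unimodular of defect at least $e$. In particular, these rows are not completable.
\end{thm}

\begin{proof}
Take $m \in N = FA$ as in Proposition \ref{prop:generic}. After multiplying by a nonzero element of $F$, we may assume $m \in A$. Since $m$ generates $N$, there are $u,w \in A[T]$ and a nonzero $\varphi \in k[T]$ with
\[
(a-T)u + mw = \varphi.
\]
Hence $(a-\lambda,m)$ is unimodular whenever $\varphi(\lambda) \neq 0$.

Put $n = \deg m + e - 1$, and consider the maps of finite dimensional vector spaces
\[
\Phi_\lambda : A_{\leq n} \oplus A_{\leq 2e-1} \longrightarrow A_{\leq n+e}, \qquad (u,v) \longmapsto (a-\lambda)u - mv.
\]
The analogous map over $K$ with $\lambda = T$ is injective. Indeed, if $(a-T)u = mv$, then $m*v=0$, so $v=0$ and then $u=0$. Some maximal minor of $\Phi_\lambda$ is therefore a nonzero polynomial in $\lambda$, and $\Phi_\lambda$ is injective for almost all $\lambda \in k$.

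If $mv = (a-\lambda)u$ in $A$ and $\deg v \leq 2e-1$, then $\deg u \leq n$ by \eqref{eq:degree}, so $(u,v) \in \ker \Phi_\lambda$. Thus $o(P(a-\lambda,m)) \geq 2e$ for almost all $\lambda$. Since $\deg(a-\lambda) = e$, the defect is at least $e$.
\end{proof}

\begin{cor}
\label{cor:infinite}
Let $A$ be a noncommutative filtered domain that is right noetherian of finite right Krull dimension. If $\GK A>1$, there are infinitely many isomorphism classes of right ideals $P$ with $P \oplus A \cong A^2$. The condition $\GK A > 1$ is automatic if $k$ is algebraically closed.
\end{cor}

\begin{proof}
Fix a non-central element $a_0$. Since $A$ is infinite dimensional, it has elements $z$ of arbitrarily large degree, and one of $z$ and $z+a_0$ is non-central. As $k$ is infinite, Theorem \ref{thm:rows} provides unimodular rows of arbitrarily large defect. By Lemma \ref{lem:defect}, their kernels fall into infinitely many isomorphism classes.

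Suppose $k$ is algebraically closed and $\GK A \leq 1$. Let $B \subset A$ be the subalgebra generated by two elements that do not commute. It is not finite dimensional, so $\GK B = 1$. Small and Warfield \cite{SW} proved that a finitely generated prime algebra of Gelfand--Kirillov dimension one is a finite module over its center. The division ring of fractions of $B$ is thus finite dimensional over a field of transcendence degree one over $k$. It is commutative by Tsen's theorem, a contradiction.
\end{proof}

\begin{rem}
Theorem \ref{thm:rows} fails for every central element. Indeed, if $b \neq 0$ is central and $(b,m)$ is unimodular, then $m$ is right invertible in the right noetherian ring $A/bA$, hence invertible there. So $P(b,m) = bA$ is free.
\end{rem}

\section{Two applications: regular algebras and quantizations}
\label{s:applications}
It remains to verify the hypotheses of Corollary \ref{cor:infinite} for the two classes of algebras mentioned in the introduction.

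\subsection*{Graded algebras of finite global dimension}
We use the usual Hilbert series argument (cf.\ \cite{SZ}) to bound the Krull dimension and to dispose of algebras of linear growth.

\begin{lem}
\label{lem:hilbert}
Let $A$ be a connected graded right noetherian domain of finite global dimension. Then $A$ has finite right Krull dimension. If $\GK A \leq 1$, then $A$ is commutative.
\end{lem}

\begin{proof}
The algebra $A$ is finitely generated. We may assume that $A \neq k$ and, after rescaling the grading, that the degrees of its nonzero homogeneous elements have greatest common divisor $1$.

Let $M$ be a nonzero finitely generated graded module. By Theorem \ref{thm:SZ}, its Hilbert series $H_M(t)$ converges for $0<t<1$, where it is positive. A finite graded free resolution gives $H_M = q_M H_A$ with $q_M \in \Z[t,t^{-1}]$. Write $q_M = (1-t)^{j(M)} r_M$ with $\epsilon(M) = r_M(1) \neq 0$. Then $\epsilon(M)$ is a positive integer. Put $d = j(k)$ and $n(M) = d - j(M)$. Since $H_A = 1/q_k$, we have
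\[
H_M(t) \sim \frac{\epsilon(M)}{\epsilon(k)}\,(1-t)^{-n(M)} \qquad \text{as } t \to 1^-,
\]
and in particular $0 \leq n(M) \leq d$.

Hilbert series are additive. Hence all nonzero factors $M'$ of a descending chain of graded submodules of $M$ satisfy $n(M') \leq n(M)$, with equality for at most $\epsilon(M)$ of them. By induction, the lattice of graded submodules of $M$ has deviation at most $n(M)$. Passage to leading forms is a strictly increasing map from right ideals to graded right ideals, so $\Kd A \leq d$.

Now assume $\GK A \leq 1$. Then $\sum_{i \leq j} \dim A_i = O(j^{3/2})$, so $H_A(t) = O((1-t)^{-3/2})$ and $d \leq 1$. It follows that
\[
\lim_{t \to 1^-} (1-t)H_A(t) \leq 1/\epsilon(k) \leq 1.
\]
Since $A$ is a domain and $A_j \neq 0$ for all large $j$, for each $i$ we have $\dim A_j \geq \dim A_i$ for all large $j$. The limit above is therefore at least $\dim A_i$, so $\dim A_i \leq 1$ for all $i$. Every fraction of two homogeneous elements of the same degree is then a scalar. The graded ring of fractions of $A$ is consequently $k[\tau,\tau^{-1}]$, where $\tau$ is any nonzero element of degree one, and $A$ is commutative.
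\end{proof}

\begin{thm}
\label{thm:converse}
Let $A$ be a connected graded right noetherian domain of finite global dimension over an infinite field. The following conditions are equivalent.
\begin{enumerate}
\item The algebra $A$ is a commutative polynomial ring.
\item Every finitely generated projective $A$-module is free.
\item Every unimodular row of length $2$ over $A$ is completable.
\item There are only finitely many isomorphism classes of modules $P$ with $P \oplus A \cong A^2$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1) $\Rightarrow$ (2) is the Quillen--Suslin theorem. The modules in (4) are exactly the kernels of unimodular rows of length $2$, and they have rank one, so (2) $\Rightarrow$ (3) $\Rightarrow$ (4).

Assume (4). By Theorem \ref{thm:SZ}, the subspaces $A_{\leq j} = \bigoplus_{i \leq j} A_i$ make $A$ a filtered domain. If $A$ were noncommutative, Lemma \ref{lem:hilbert} would give $\Kd A < \infty$ and $\GK A > 1$, and Corollary \ref{cor:infinite} would contradict (4). So $A$ is commutative. Its localization at the augmentation ideal is a regular local ring, and therefore a minimal set of homogeneous generators of $A$ is algebraically independent.
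\end{proof}

\begin{ex}
Tate and Van den Bergh \cite{TV} proved that the Sklyanin algebras of every dimension are connected graded noetherian domains of finite global dimension. Each noncommutative one thus has infinitely many non-isomorphic stably free right ideals. The same is true of every noncommutative noetherian Artin--Schelter regular domain over an infinite field.
\end{ex}

\subsection*{Filtered quantizations}

\begin{thm}
\label{thm:quantization}
Assume $k$ is algebraically closed. Let $A$ be an algebra with an exhaustive filtration by finite dimensional subspaces $A_{\leq j}$, $j \geq 0$, such that $\gr A$ is a right noetherian domain of finite right Krull dimension. For example, $\gr A$ may be any finitely generated commutative domain. If $A$ is noncommutative, then it has infinitely many non-isomorphic stably free right ideals.
\end{thm}

\begin{proof}
Theorem \ref{thm:SZ}, applied to $\gr A$, shows that $A$ is a filtered domain. The map $J \mapsto \gr J$ on right ideals is strictly increasing, so $A$ is right noetherian and $\Kd A \leq \Kd \gr A$. Now apply Corollary \ref{cor:infinite}.
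\end{proof}

\begin{ex}
Over $\mathbb C$, Theorem \ref{thm:quantization} applies to all noncommutative finite $W$-algebras, whose associated graded rings are the coordinate rings of Slodowy slices \cite{GG}. It also applies to all noncommutative spherical subalgebras of symplectic reflection algebras, whose associated graded rings are rings of invariants of finite groups \cite{EG}. No restriction on the parameters is needed, although the algebras in the second family can have infinite global dimension.
\end{ex}

\end{document}
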